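\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem} \setlist[enumerate]{label={\upshape(\roman*)}}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\WW}{\mathbf W}
\newcommand{\M}{\mathbf M}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathfrak O}
\newcommand{\m}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sha}{Sha}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
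\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title{Iwasawa's formula for Brauer groups and de Rham--Witt cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Iwasawa theory, de Rham--Witt complex, Brauer groups, Newton polygons}

\begin{document}

\begin{abstract}
We consider \'etale $\Z_p$-towers of smooth proper varieties of any dimension over an algebraically closed field of characteristic $p$. We prove that each domino number of the $n$-th layer, and in particular the dimension of its Brauer group, equals $\mu p^n+\lambda n+\nu$ for large $n$. We determine the underlying unipotent groups up to isogeny, and we compute $\lambda$ from the rate at which the crystalline slopes converge. The same growth formula holds for the dimension of the Tate--Shafarevich group of any abelian variety in an unramified $\Z_p$-tower of function fields.
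\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $W$ is its ring of Witt vectors. Let $X$ be a smooth, proper, connected $k$-scheme of dimension $d$, equipped with a continuous surjection $\pi_1(X)\to\Z_p$. We write $X_n\to X$ for the resulting connected \'etale cover with group $\Z/p^n\Z$, and put $e_n\coloneqq p^n-p^{n-1}$. We ask how the $p$-adic cohomology of $X_n$ grows with $n$.

For $d\ge2$ this question involves invariants that do not occur for curves. If $Y$ is smooth and proper over $k$, the $W$-modules $H^j(Y,W\Omega^i_Y)$ need not be finitely generated. Illusie and Raynaud \cite{IR} measure the failure by the \emph{domino numbers} $T^{i,j}(Y)$, which are dimensions of algebraic groups. Namely, $H^j(Y,W\Omega^{i+1}_{Y,\log})$ is the group of $k$-points of a perfect pro-algebraic group, whose identity component $U^{i,j}(Y)$ is unipotent and satisfies
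\begin{equation}\label{eq:IR}
 \dim U^{i,j}(Y)=T^{i,j}(Y)<\infty .
\end{equation}
Up to isogeny, $U^{0,2}(Y)$ is the connected part of the $p$-primary Brauer group of $Y$, so one calls $T^{0,2}(Y)$ the dimension of the Brauer group. Our first result is an analogue of Iwasawa's class number formula for all of these groups. Let $\WW_a$ denote the perfection of the group of Witt vectors of length $a$.

\begin{thm}\label{thm:main}
Fix $i,j\ge0$. There are integers $c,\lambda,\mu_1,\dots,\mu_c\ge0$ and integers $\nu_1,\dots,\nu_c$, $\kappa_1,\dots,\kappa_\lambda$ such that, for $n\gg0$, the group $U^{i,j}(X_n)$ is isogenous to
\begin{equation}\label{eq:shape}
 \prod_{a=1}^{c}\WW_a^{\,\mu_ap^n+\nu_a}\ \times\ \prod_{l=1}^{\lambda}\WW_{n+\kappa_l}.
\end{equation}
In particular, there are integers $\mu\ge0$ and $\nu$ with $T^{i,j}(X_n)=\mu p^n+\lambda n+\nu$ for $n\gg0$.
\end{thm}

We write $\lambda^{i,j}$ for the integer $\lambda$ of Theorem \ref{thm:main}. It vanishes exactly when the groups $U^{i,j}(X_n)$ have bounded exponent. Although it is defined by integral cohomology, it turns out to depend only on the $F$-isocrystals $D^m_n\coloneqq H^m_{\crys}(X_n/W)[1/p]$ in the single degree $m=i+j$.

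\begin{thm}\label{thm:slopes}
Fix $m\ge0$. There are an integer $h\ge0$ and rational numbers $s_1,\dots,s_h$, $b_1,\dots,b_h$ with the following properties.
\begin{enumerate}
\item For $n\gg0$, the multiset of slopes of $D^m_n$ is obtained from that of $D^m_{n-1}$ by adding $e_n$ copies of $s_l+b_l/e_n$ for each $l=1,\dots,h$.
\item For all $i,j\ge0$ with $i+j=m$, we have
\[
 \lambda^{i,j}=\sum_{s_l<i+1}b_l+\sum_{s_l=i+1}\min(b_l,0).
\]
\end{enumerate}
\end{thm}

Recall that Ekedahl's \emph{Hodge--Witt numbers} \cite{Eke} are
\[
 h_W^{i,j}\coloneqq\sum_s\max(0,1-|s-i|)+T^{i,j}-2T^{i-1,j+1}+T^{i-2,j+2},
\]
where $s$ runs with multiplicity over the slopes of $H^{i+j}_{\crys}[1/p]$, and $T^{a,b}=0$ for $a<0$. In this combination the terms linear in $n$ cancel.

\begin{cor}\label{cor:HW}
For all $i,j\ge0$ there are $x,y\in\Q$ with $h_W^{i,j}(X_n)=xp^n+y$ for $n\gg0$.
\end{cor}

Now suppose that $X$ is a curve, and let $A$ be an abelian variety over its function field. By Suzuki \cite{Suz}, the Tate--Shafarevich group of $A$ over $k(X_n)$ is the group of $k$-points of a perfect group scheme, whose identity component $\Sha^0_n$ is unipotent.

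\begin{thm}\label{thm:sha}
With no hypothesis on the reduction of $A$, the group $\Sha_n^0$ is isogenous to a group of the form \eqref{eq:shape} for $n\gg0$, with constants independent of $n$. In particular, $\dim\Sha^0_n=\mu p^n+\lambda n+\nu$ for $n\gg0$.
\end{thm}

Both the exponential and the linear term occur, and the linear term can dominate.

\begin{thm}\label{thm:example}
Let $p$ be odd. There are an ordinary elliptic curve $B$ over $k$ and non-isotrivial semistable elliptic surfaces $X\to B$ and $X'\to B$ such that, along the \'etale $\Z_p$-tower of $B$,
\[
 T^{0,2}(X_n)=\lambda n+\nu\qquad\text{and}\qquad T^{0,2}(X'_n)=(p-1)p^n+\lambda n+\nu
\]
for $n\gg0$, with $1\le\lambda\le p-1$.
\end{thm}

\begin{rem}
For $d=1$ all domino numbers vanish, and Theorem \ref{thm:slopes} (i) is due to Cais and Lewis \cite[Theorem 1.1 and Corollary 1.3]{CL}, who build on \cite{Cai}. It is an unramified counterpart of the slope stability proposed by Wan \cite[\S5]{Wan} for ramified towers of curves. Formulas of Milne \cite{Mil75} and Crew \cite{Cre} express the alternating sums $\sum_j(-1)^jT^{i,j}$ through slopes and coherent Euler characteristics. They give $T^{0,2}$ for a surface, but they do not give the individual domino numbers when $d\ge3$, nor the isogeny types.

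Over $k=\overline{\FF}_p$, Lai, Longhi, Suzuki, Tan and Trihan \cite{LLSTT} show that $\dim\Sha_n^0$ is the normalized $\mu$-invariant of $A$ for the constant $\Z_p$-extension. When the Tate--Shafarevich groups over finite constant fields are finite, it is also Ulmer's ``dimension of Sha'' \cite{Ulm}. The problem of how this invariant changes in $p$-extensions is studied in \cite{LLSTT} and \cite{TTT}. For unramified towers, the first paper shows that its vanishing ascends. The second shows, for ordinary $A$, that otherwise it grows at least linearly in $n$ (see the remark after \cite[Theorem C]{TTT}). Theorem \ref{thm:sha} replaces this bound by an exact formula. For an elliptic surface $\dim\Sha^0=T^{0,2}$ by \cite{LLSTT}, so Theorem \ref{thm:example} shows that the linear order of the bound cannot be improved.

The closest result for number fields is Cuoco's theorem \cite{Cuo} on the growth of $\mu$-invariants inside a $\Z_p^2$-extension. No such extension is available here, since an unramified geometric $\Z_p$-tower is not abelian over any finite constant field. The second product in \eqref{eq:shape} has the shape found for class groups by Grandet and Jaulent \cite{GJ}. We prove nothing about ramified towers, groups of components, or Picard numbers.
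\end{rem}

Our method is to regard unipotent groups up to isogeny as modules of finite length over a \emph{noncommutative} discrete valuation ring $\A$ with uniformizer $p$. The groups $U^{i,j}(X_n)$ are then interpolated by finitely generated modules over $\A[\![t]\!]$. We develop the required Iwasawa theory in \S\ref{sec:modules}, without characteristic ideals, and apply it in \S\ref{sec:dominoes}. In \S\ref{sec:slopes} we interpolate crystalline cohomology in the same way. There we obtain the slopes by the cyclic vector argument of \cite[\S3]{CL}, and compare the two theories through the Nygaard filtration. The examples are constructed in \S\ref{sec:surfaces}.

\section{Iwasawa modules with noncommutative coefficients}\label{sec:modules}

Put $\Lambda\coloneqq\Z_p[\![t]\!]$ and $\m\coloneqq(p,t)$. Let $\omega_n\coloneqq(1+t)^{p^n}-1$, and let $\Phi_n\coloneqq\omega_n/\omega_{n-1}$ for $n\ge1$. We write $H[x]$ for the kernel of $x$ on a module $H$.

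\begin{defn}
A \emph{coefficient ring} is a $p$-adically complete and $p$-torsion-free ring $\A$, not necessarily commutative, such that $D\coloneqq\A/p\A$ is a division ring.
\end{defn}

Fix such a ring. Modules are left modules, and $\ell$ denotes length over $\A$. Every nonzero element of $\A$ is a unit times a power of $p$, so row and column operations prove the elementary divisor theorem over $\A$. The same holds for $D[\![t]\!]$, where $t$ is central. The ring $R\coloneqq\A[\![t]\!]$ is local and contains $\Lambda$ in its center. It is noetherian, because it is $\m$-adically complete and its graded ring is a polynomial ring over $D$.

We use the following form of Nakayama's lemma. If a ring is complete for the powers of a central element $x$, then an $x$-adically separated module $H$ is finitely generated as soon as $H/xH$ is.

\begin{lem}\label{lem:iw}
Let $H$ be a finitely generated $R$-module.
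\begin{enumerate}
\item The submodule $H[\omega_n]$ is independent of $n$ for $n\gg0$.
\item If a power of $p$ kills $H$, then $H[\omega_n]$ and $H/\omega_nH$ have finite length, and there are integers $\mu,\nu$ with $\ell(H/\omega_nH)=\mu p^n+\nu$ for $n\gg0$.
\item If $H$ is free of finite rank over $\A$, then $\Phi_nH=pH$ for $n\gg0$.
\item If $H[\omega_n]$ and $H/\omega_nH$ have finite length for all $n\ge0$, then $H/H[p^\infty]$ is free over $\A$ of some finite rank $\lambda(H)$. Moreover, there are integers $\mu,\nu$ with $\ell(H/\omega_nH)=\mu p^n+\lambda(H)n+\nu$ for $n\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $H$ is noetherian.

In (ii), both modules are finitely generated over $R/(p^a,\omega_n)$ for some $a$, so they have finite length. The difference $\ell(H/\omega_nH)-\ell(H[\omega_n])$ is additive in short exact sequences. If $pH=0$, then $\omega_n$ acts as $t^{p^n}$ and the difference is $p^n\rank_{D[\![t]\!]}H$. Thus the difference is always of the form $\mu p^n$, and (i) finishes the proof.

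In (iii), a power of $t$ kills $H/pH$, so $\omega_n\in p\End_\A(H)$ for $n\gg0$. Then $\omega_{n+1}=(1+\omega_n)^p-1$ lies in $p^2\End_\A(H)$, and
\[
 \Phi_{n+2}=\sum_{a=0}^{p-1}(1+\omega_{n+1})^a\in p\bigl(1+p\End_\A(H)\bigr).
\]
Every element of $1+p\End_\A(H)$ is bijective, which proves (iii).

For (iv), put $L\coloneqq H/H[p^\infty]$. By (ii) and the snake lemma, $L[\omega_n]$ has finite length. It has no $p$-torsion, so it is zero. Taking $n=0$, we see that the kernel and cokernel of $t$ on $L/pL$ are the kernel and cokernel of $p$ on $L/tL$. These have equal length. Hence $L/pL$ has rank zero over $D[\![t]\!]$, and so has finite length. The submodule $\bigcap_ap^aL$ is finitely generated and $p$-divisible, hence zero. Thus $L$ is finitely generated over $\A$, and therefore free.

By (iii), $\omega_{n+1}L=p\omega_nL$ for $n\gg0$, so $\ell(L/\omega_nL)$ eventually increases by $\lambda(H)$ at each step. We conclude by (ii) and the exact sequence
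\[
 0\to H[p^\infty]/\omega_n\to H/\omega_nH\to L/\omega_nL\to0.\qedhere
\]
\end{proof}

\begin{defn}
A \emph{cohomology theory over $\A$} is a sequence of additive functors $\cH^m$, for $m\in\Z$, from finite $\Lambda$-modules to $\A$-modules of finite length. We require that $\cH^m=0$ for $m<0$, and that short exact sequences give functorial long exact sequences.
\end{defn}

Since $\Lambda$ is commutative, it acts on $\cH^m(M)$ by functoriality. This makes $\cH^m(M)$ an $R$-module, and all maps in the long exact sequences are $R$-linear. For a finitely generated $\Lambda$-module $M$ we set
\[
 \cH^m(M)\coloneqq\varprojlim_a\cH^m(M/\m^aM).
\]
The long exact sequences persist, by the Artin--Rees lemma and the exactness of inverse limits of modules of finite length. Put $H^m\coloneqq\cH^m(\Lambda)$. For nonzero $f\in\Lambda$ we obtain an exact sequence
\begin{equation}\label{eq:control}
 0\to H^m/fH^m\to\cH^m(\Lambda/f)\to H^{m+1}[f]\to0 .
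\end{equation}

\begin{lem}\label{lem:fg}
The $R$-modules $H^m$ and $\cH^m(\Lambda/p^a)$ are finitely generated.
\end{lem}

\begin{proof}
The $D[\![t]\!]$-module $\cH^m(\Lambda/p)$ is $t$-adically separated, and its quotient by $t$ embeds in $\cH^m(\FF_p)$. It is therefore finitely generated, and so is its submodule $H^m/pH^m$. As $H^m$ is $p$-adically separated, it is finitely generated over $R$. Now apply \eqref{eq:control} with $f=p^a$.
\end{proof}

\begin{thm}\label{thm:abstract}
Let $\cH$ be a cohomology theory over $\A$ such that $N^m_n\coloneqq\cH^m(\Lambda/\omega_n)$ has finite length for all $m$ and $n$. Then each $H^m$ satisfies the hypothesis of Lemma \ref{lem:iw} (iv). For each $m$ there are integers $c,\mu_a\ge0$ and $\nu_a,\kappa_l$ such that
\[
 N^m_n\simeq\bigoplus_{a=1}^{c}(\A/p^a)^{\mu_ap^n+\nu_a}\ \oplus\ \bigoplus_{l=1}^{\lambda(H^m)}\A/p^{n+\kappa_l}\qquad\text{for }n\gg0 .
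\]
\end{thm}

\begin{proof}
The first assertion follows from \eqref{eq:control}. Write $H=H^m$ and $N_n=N_n^m$.

We first find the long cyclic summands of $N_n$. Choose $n_0$ such that $H^{m+1}[\omega_n]$ is constant for $n\ge n_0$. For such $n$, multiplication by $\omega_n/\omega_{n_0}$ gives a map $\Lambda/\omega_{n_0}\to\Lambda/\omega_n$. The induced map $N_{n_0}\to N_n$ commutes with the connecting maps to $H^{m+1}$, and these have the same image. Hence $N_n$ is the sum of $H/\omega_nH$ and the image of $N_{n_0}$.

Choose $c$ such that $p^c$ kills $N_{n_0}$ and $H[p^\infty]$. Then $L\coloneqq p^cH$ is free of rank $\lambda(H)$ over $\A$, and for $n\ge n_0$ we have
\[
 p^cN_n=p^c(H/\omega_nH)\simeq L/(L\cap\omega_nH).
\]
By Lemma \ref{lem:iw} (i) for $H/L$, there is $n_1$ such that $H'\coloneqq\{x\in H:\omega_nx\in L\}$ is independent of $n\ge n_1$. For these $n$ we have $L\cap\omega_nH=\omega_nH'$. The $R$-module $\omega_{n_1}H'\subseteq L$ is free of finite rank over $\A$, so Lemma \ref{lem:iw} (iii) gives $\omega_{n+1}H'=p\,\omega_nH'$ for $n\gg0$. Thus each of the $\lambda(H)$ elementary divisors of $\omega_nH'$ in $L$ is eventually multiplied by $p$ at every step. It follows that the cyclic summands of $N_n$ of length greater than $c$ are $\A/p^{n+\kappa_l}$ for $1\le l\le\lambda(H)$, with $\kappa_l$ independent of $n\gg0$.

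It remains to count the summands of length at most $c$. Put
\[
 g^m_n(a)\coloneqq\ell(N^m_n/p^aN^m_n)=\ell(N^m_n[p^a]).
\]
We compute the length of $\cH^m(\Lambda/(p^a,\omega_n))$ in two ways, using multiplication by $p^a$ on $\Lambda/\omega_n$ and by $\omega_n$ on $\Lambda/p^a$. This gives
\begin{equation}\label{eq:twoways}
 g^m_n(a)+g^{m+1}_n(a)=\ell\bigl(\cH^m(\Lambda/p^a)/\omega_n\bigr)+\ell\bigl(\cH^{m+1}(\Lambda/p^a)[\omega_n]\bigr).
\end{equation}
Fix $a$. By Lemmas \ref{lem:iw} and \ref{lem:fg}, the right side has the form $xp^n+y$ for $n\gg0$, with $x,y\in\Z$. Since $g^{-1}_n(a)=0$, induction on $m$ shows that each $g^m_n(a)$ has this form. The multiplicity of $\A/p^a$ in $N^m_n$ is $2g^m_n(a)-g^m_n(a-1)-g^m_n(a+1)$. Only the finitely many $a\le c$ are needed, so the theorem follows.
\end{proof}

\begin{rem}\label{rem:onedegree}
Suppose in addition that $N^m_n=0$ for all $n$ and all $m\ne m_0$. By \eqref{eq:control} and Nakayama's lemma, $H^m=0$ for $m\ne m_0$. Hence $H\coloneqq H^{m_0}$ satisfies $H[\omega_n]=0$ and $N_n^{m_0}=H/\omega_nH$. As $\omega_nH/\omega_{n+1}H\simeq H/\Phi_{n+1}H$, the lengths $\ell(N_n^{m_0})$ are either all zero or strictly increasing.
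\end{rem}

\section{Unipotent groups and dominoes}\label{sec:dominoes}

Let $\cG$ be the abelian category of perfections of commutative unipotent algebraic groups over $k$, not necessarily connected. By \cite[VII, \S2]{Ser}, every connected object of $\cG$ is isogenous to a product of groups $\WW_a$. The next lemma is a form of the known description of unipotent groups up to isogeny (compare \cite{Bri}), and we include the short proof.

\begin{lem}\label{lem:M}
There are a coefficient ring $\A$ and an exact functor $\M$ from $\cG$ to $\A$-modules of finite length which kills finite groups and satisfies $\M(\WW_a)\simeq\A/p^a$. In particular, $\ell(\M(G))=\dim G$, and $\M(G)$ determines $G^0$ up to isogeny.
\end{lem}

\begin{proof}
We work in the quotient of $\cG$ by the subcategory of finite groups. There $\WW_1$ is the only simple object, $\WW_a$ has length $a$, and $\WW_b/p^a\WW_b=\WW_a$ for $b\ge a$. So $p\WW_a$ is the only maximal subobject of $\WW_a$.

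Let $G\to\WW_a$ be an epimorphism with $p^aG=0$, and write $G$ as a sum of groups $\WW_b$ with $b\le a$. One of the summands must map onto $\WW_a$, and it does so isomorphically for reasons of length. Thus $\WW_a$ is projective among objects killed by $p^a$. Consequently $\M(G)\coloneqq\Hom(\WW_a,G)$, which is independent of $a$ once $p^aG=0$, is an exact functor.

It takes values in modules over $\A\coloneqq\varprojlim\A_a$, where $\A_a\coloneqq\End(\WW_a)^{\mathrm{op}}$. Applying $\M$ to $0\to\WW_{b-a}\xrightarrow{p^a}\WW_b\to\WW_a\to0$ and passing to the limit over $b$ gives an exact sequence $0\to\A\xrightarrow{p^a}\A\to\A_a\to0$. Finally, $\A_1$ is a division ring by Schur's lemma.
\end{proof}

From now on $\A$ denotes this ring. Fix $r\ge1$. For $f\colon Y\to\operatorname{Spec}k$ smooth and proper, we use the following facts from \cite{Mil76}, \cite[\S\S1--3]{Mil86} and \cite[IV, \S3]{IR}.
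\begin{enumerate}[label={\upshape(\alph*)}]
\item The category $\cG$ is a full subcategory of the abelian sheaves on the perfect \'etale site of $k$, closed under kernels, cokernels and extensions.
\item The sheaves $W_a\Omega^r_{\log}$ commute with \'etale pullback and fit into exact sequences
\[
 0\to W_b\Omega^r_{\log}\xrightarrow{p^a}W_{a+b}\Omega^r_{\log}\to W_a\Omega^r_{\log}\to0 .
\]
In particular, $W_a\Omega^r_{\log}$ is flat over $\Z/p^a\Z$.
\item The sheaves $R^jf_*W_a\Omega^r_{\log}$ lie in $\cG$. As $a$ varies, their identity components form a pro-object isomorphic to $U^{r-1,j}(Y)$, which is an object of $\cG$ of dimension $T^{r-1,j}(Y)$.
\end{enumerate}

Now take $Y=X$. Let $\pi_1(X)$ act on $\Lambda$-modules through $\Z_p$, with $1\in\Z_p$ acting as $1+t$. A finite $\Lambda$-module $M$ then defines a locally constant sheaf $\cL_M$ on $X$. For $M=\Lambda/(p^a,\omega_n)$, this is the direct image of $\Z/p^a\Z$ under $X_n\to X$. If $p^aM=0$, we set
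\[
 \cS^m(M)\coloneqq R^{m-r}f_*\bigl(\cL_M\otimes W_a\Omega^r_{\log}\bigr).
\]

\begin{lem}\label{lem:syn}
The functors $\M\circ\cS^m$ form a cohomology theory over $\A$. Its value on $\Lambda/\omega_n$ in degree $m$ is $\M(U^{r-1,m-r}(X_n))$.
\end{lem}

\begin{proof}
By (b), the sheaf $\cL_M\otimes W_a\Omega^r_{\log}$ is independent of $a$ and exact in $M$, which gives the long exact sequences. Every finite $\Lambda$-module is an iterated extension of copies of $\FF_p$, so $\cS^m(M)$ lies in $\cG$ by (a) and (c). This proves the first claim. By the projection formula, $\cS^m(\Lambda/(p^a,\omega_n))$ is the sheaf of (c) for $Y=X_n$ and $j=m-r$. Since $\M$ kills finite groups, the second claim follows from (c) on passing to the limit over $a$.
\end{proof}

We write $S^m$ for the value of this theory on $\Lambda$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $r=i+1$. By Lemma \ref{lem:syn} and \eqref{eq:IR}, Theorem \ref{thm:abstract} applies to $\M\circ\cS$. In degree $i+j+1$ it describes $\M(U^{i,j}(X_n))$, and Lemma \ref{lem:M} turns this description into \eqref{eq:shape}. We record that
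\begin{equation}\label{eq:lambda}
 \lambda^{i,j}=\lambda(S^{i+j+1})=\dim_{\A[1/p]}S^{i+j+1}[1/p].\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sha}]
Let $\mathcal A$ be the N\'eron model of $A$ over $X$. Its pullback to $X_n$ is again a N\'eron model. Suzuki \cite{Suz} attaches cohomology sheaves $\mathbf H^m(X,-)$, on the ind-rational pro-\'etale site of $k$, to complexes of fppf sheaves on $X$. Statement (a) holds on this site as well. He proves that the sheaves $\mathbf H_n^m\coloneqq\mathbf H^m(X_n,\mathcal A)$ are perfections of smooth group schemes, vanish for $m>2$, and have the following structure. The group $\mathbf H_n^0$ is an extension of a finitely generated group by the perfection of an abelian variety. The group $\mathbf H_n^1$ is an extension of a torsion group of cofinite type by $\Sha_n^0$. The group $\mathbf H^2_n$ is an \'etale torsion group of cofinite type.

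Put $\mathcal T^m(M)\coloneqq\mathbf H^{m-1}(X,\mathcal A\otimes^{\mathbf L}\cL_M)$. There are exact sequences
\[
 0\to\mathbf H_n^{m-1}/p^a\to\mathcal T^m(\Lambda/(p^a,\omega_n))\to\mathbf H_n^{m}[p^a]\to0 ,
\]
whose outer terms lie in $\cG$. As in Lemma \ref{lem:syn}, it follows that $\M\circ\mathcal T$ is a cohomology theory over $\A$. The outer terms are finite except for $\mathbf H^1_n/p^a$ and $\mathbf H^1_n[p^a]$, which $\M$ sends to $\M(\Sha_n^0)/p^a$ and $\M(\Sha_n^0)[p^a]$. On the latter the transition maps are multiplication by $p$, so its limit over $a$ is zero. The value of the theory on $\Lambda/\omega_n$ is therefore $\M(\Sha_n^0)$ in degree $2$ and zero in all other degrees. Now apply Theorem \ref{thm:abstract}.
\end{proof}

\section{Slopes}\label{sec:slopes}

We write $\sigma$ for the Frobenius of $W$, and extend it to $W[\![t]\!]$ by $\sigma(t)=t$. We regard the de Rham--Witt complex $W\Omega^\bullet_X$ as a complex of pro-\'etale sheaves. Its terms have no $p$-torsion, and $W\Omega^\bullet_X/p^a$ computes crystalline cohomology over $W/p^a$ \cite{Ill}. For a finite $\Lambda$-module $M$, put
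\[
 \cC^m(M)\coloneqq H^m(X,\cL_M\otimes W\Omega^\bullet_X).
\]
For $M=\FF_p$ this is de Rham cohomology, so by d\'evissage $\cC$ is a cohomology theory over the coefficient ring $W$. We have $\cC^m(\Lambda/\omega_n)=H^m_{\crys}(X_n/W)$. The maps $p^iF$ and $p^{d-i}V$ on $W\Omega^i_X$ induce a $\sigma$-linear operator $\varphi$ and a $\sigma^{-1}$-linear operator $\psi$ on $\cC^m$, with $\varphi\psi=\psi\varphi=p^{d+1}$.

By Lemma \ref{lem:fg}, $C^m\coloneqq\cC^m(\Lambda)$ is a finitely generated $W[\![t]\!]$-module. Let $C^m_{\mathrm{tor}}$ be its torsion submodule and $P^m$ its double dual. Since $W[\![t]\!]$ is a regular local ring of dimension two, $P^m$ is free, and we have an exact sequence
\begin{equation}\label{eq:hull}
 0\to C^m_{\mathrm{tor}}\to C^m\to P^m
\end{equation}
in which the last map has cokernel of finite length. The operators $\varphi$ and $\psi$ act on all three terms. By an \emph{$F$-crystal} we mean a finite free $W$-module with an injective $\sigma$-linear endomorphism. Each $P^m/\omega_nP^m$ is an $F$-crystal. So is the quotient of $C^m_{\mathrm{tor}}$ by its $p$-power torsion, by Weierstrass preparation.

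\begin{lem}\label{lem:new}
For $n\gg0$ there is an isomorphism of $F$-isocrystals $D^m_n\simeq D^m_{n-1}\oplus(P^m/\Phi_nP^m)[1/p]$.
\end{lem}

\begin{proof}
The map $\Lambda/\omega_n\to\Lambda/\omega_{n-1}\oplus\Lambda/\Phi_n$ is injective with finite cokernel. Hence $D^m_n\simeq D^m_{n-1}\oplus\cC^m(\Lambda/\Phi_n)[1/p]$. For $n\gg0$, Lemma \ref{lem:iw} (iii) shows that $\Phi_n$ is bijective on $C^m_{\mathrm{tor}}[1/p]$ and on $C^{m+1}_{\mathrm{tor}}[1/p]$. The lemma now follows from \eqref{eq:control} and \eqref{eq:hull}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slopes} (i)]
We apply to $P^m$ the cyclic vector argument of \cite[\S3]{CL}. As only large $n$ matter here, a cyclic vector over the fraction field is enough.

Let $h$ be the rank of $P^m$, which we may assume positive, and fix a basis. If $v$ has coordinate vector $x\in W[1/p]^h$, then $\varphi^av$ has coordinate vector $A_a\sigma^a(x)$, for a matrix $A_a$ of nonzero determinant that does not depend on $x$. The polynomial $\det(A_0y_0,\dots,A_{h-1}y_{h-1})$ in the vector variables $y_a$ is nonzero. By linear independence of the powers of $\sigma$, the tuples $(x,\sigma x,\dots,\sigma^{h-1}x)$ span $W[1/p]^{h^2}$. They form a $\Q$-vector space, so they are Zariski dense. We can therefore choose $v$ such that
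\[
 \delta\coloneqq\det(v,\varphi v,\dots,\varphi^{h-1}v)\ne0 .
\]
There is then a relation $\sum_{a=0}^hf_a\varphi^{h-a}v=0$ with $f_0=1$ and $f_a\in W[\![t]\!][1/(p\delta)]$.

Let $\zeta$ be a root of unity of order $p^n$, so that $W[\![t]\!]/\Phi_n=W[\zeta]$. By Weierstrass preparation, for $n\gg0$ we have $\delta(\zeta-1)\ne0$, and each nonzero $f_a$ satisfies $\ord_pf_a(\zeta-1)=x_a+y_a/e_n$ with integers $x_a,y_a$ independent of $n$. For such $n$, the vector $v$ is cyclic for $(P^m/\Phi_nP^m)[1/p]$ over the field $W[\zeta][1/p]$. The slopes over this field are therefore those of the lower convex hull of the points $(a,x_a+y_a/e_n)$ \cite[\S14.5]{Ked}. Over $W[1/p]$ the slopes are the same, and the multiplicities are multiplied by $e_n$.

The height of this hull at a given integer is the minimum of finitely many affine functions of $1/e_n$ with rational coefficients. So it equals one of them for all $n\gg0$. Taking successive differences gives the numbers $s_l+b_l/e_n$, and Lemma \ref{lem:new} concludes.
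\end{proof}

To compare with \S\ref{sec:dominoes}, we view a $W$-module $C$ of finite length as an object of $\cG$, with points $W(k')\otimes_WC$ over a perfect $k$-algebra $k'$. Maps that are $\sigma^a$-linear, for any $a\in\Z$, are then morphisms in $\cG$. For a finitely generated $W[\![t]\!]$-module $C$ we put $\M(C)\coloneqq\varprojlim_a\M(C/\m^aC)$. This is an exact functor to $R$-modules, and $\M(W[\![t]\!])\simeq R$. For a finite free $W$-module $L$ we likewise have the free $\A$-module $\M(L)\coloneqq\varprojlim_a\M(L/p^aL)$. The following computation is essentially that of \cite{Mil86}.

\begin{lem}\label{lem:index}
Let $(L,\varphi)$ be an $F$-crystal and $r\ge0$ an integer. Then $\varphi-p^r$ is injective on $\M(L)$, and its cokernel has length $\sum_s\min(s,r)$, the sum being over the slopes of $L$ with multiplicity.
\end{lem}

\begin{proof}
An endomorphism of a module of finite length has kernel and cokernel of equal length, so both assertions depend only on $L[1/p]$. By the Dieudonn\'e--Manin classification, we may assume that $L[1/p]$ is simple, of slope $s$, and we may choose the lattice $L$.

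If $s<r$, choose $L$ stable under both $\varphi$ and $p^r\varphi^{-1}$. The latter is nilpotent on each $L/p^aL$, so $\varphi-p^r$ is $\varphi$ times an automorphism of $\M(L)$. It is thus injective, with cokernel $\M(L/\varphi L)$ of length $s\cdot\rank L$.

If $s>r$, choose $L$ stable under $p^{-r}\varphi$. In the same way, $\varphi-p^r$ is $p^r$ times an automorphism. If $s=r$, take $L=W$ and $\varphi=p^r\sigma$. Since $\sigma-1$ is an isogeny of each $\WW_a$, again $\varphi-p^r$ is $p^r$ times an automorphism.
\end{proof}

\begin{thm}\label{thm:compare}
Fix $r\ge1$, and let $Y^m$ be the cokernel of $u\coloneqq\varphi-p^r$ on $\M(P^m)$. Then $S^{m+1}[1/p]\simeq Y^m[1/p]$.
\end{thm}

\begin{proof}
Let $\iota\colon N^r\hookrightarrow W\Omega_X^\bullet$ be the $r$-th step of the Nygaard filtration. Its term in degree $i$ is $p^{r-1-i}VW\Omega_X^i$ for $i<r$, and $W\Omega^i_X$ for $i\ge r$. It contains $p^rW\Omega^\bullet_X$, and there is a map $\varphi_r\colon N^r\to W\Omega_X^\bullet$ with $p^r\varphi_r=\varphi\iota$. By \cite[Lemma 8.2 and Proposition 8.4]{BMS}, the quotients $N^a/N^{a+1}$ are quasi-isomorphic to $\tau^{\le a}\Omega_X^\bullet$, and
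\[
 0\to W\Omega^r_{X,\log}[-r]\to N^r\xrightarrow{\ \varphi_r-\iota\ }W\Omega^\bullet_X\to0
\]
is an exact sequence of complexes of pro-\'etale sheaves. All its terms are $p$-torsion-free, so it stays exact after tensoring with $\cL_M$. Setting $\cN^m(M)\coloneqq H^m(X,\cL_M\otimes N^r)$, we get an exact sequence
\begin{equation}\label{eq:les}
 \cdots\to\cN^m(M)\xrightarrow{\ \varphi_r-\iota\ }\cC^m(M)\to\cS^{m+1}(M)\to\cN^{m+1}(M)\to\cdots
\end{equation}
on $k$-points, functorial in the finite $\Lambda$-module $M$.

This is in fact an exact sequence in $\cG$. By d\'evissage to coherent cohomology, the $W$-modules $\cN^m(M)$ and $\cC^m(M)$ have finite length and commute with extension to any algebraically closed field $k'\supseteq k$. So \eqref{eq:les} is defined and exact on $k'$-points, naturally in $k'$. Such a natural homomorphism between objects of $\cG$ is algebraic. Indeed, by Galois invariance it sends a generic point to a point rational over the perfect function field, and the resulting rational map is additive, hence a morphism.

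We now apply $\M$ to \eqref{eq:les} with $M=\Lambda/\m^a$ and pass to the limit. The maps $C^m/\m^aC^m\to\cC^m(\Lambda/\m^a)$ induce an isomorphism on limits. Their kernels and cokernels are thus systems of modules of finite length with limit zero, so they are pro-zero. Hence $\varprojlim_a\M(\cC^m(\Lambda/\m^a))=\M(C^m)$. After inverting $p$ the map $\iota$ becomes an isomorphism, and we obtain an exact sequence
\[
 \M(C^m)[\tfrac1p]\xrightarrow{u}\M(C^m)[\tfrac1p]\to S^{m+1}[\tfrac1p]\to\M(C^{m+1})[\tfrac1p]\xrightarrow{u}\M(C^{m+1})[\tfrac1p].
\]
In every degree $m$, the sequence \eqref{eq:hull} exhibits $\M(C^m)[1/p]$ as an extension of $\M(P^m)[1/p]$ by $\M(C^m_{\mathrm{tor}})[1/p]$. By Lemma \ref{lem:index}, $u$ is bijective on the latter. By the same lemma, $u$ is injective on $\M(P^m)/t=\M(P^m/tP^m)$, and therefore on the free $R$-module $\M(P^m)$. So the last map in the display is injective, and the first has cokernel $Y^m[1/p]$.
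\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slopes} (ii) and Corollary \ref{cor:HW}]
Take $r=i+1$ and $m=i+j$. By the snake lemma, $Y^m[\omega_n]$ and $Y^m/\omega_nY^m$ are the kernel and cokernel of $u$ on $\M(P^m/\omega_nP^m)$. By Lemma \ref{lem:index}, the first is zero, and the second has length $\sum_s\min(s,r)$, summed over the slopes of $P^m/\omega_nP^m$. These slopes are those of $P^m/\omega_{n-1}P^m$ together with those of $P^m/\Phi_nP^m$. Subtracting consecutive lengths and using Lemma \ref{lem:iw} (iv), we find an integer $\mu'$ such that, for $n\gg0$,
\begin{equation}\label{eq:increment}
\begin{split}
 \mu'e_n+\lambda(Y^m)&=\sum_{l=1}^h\min(e_ns_l+b_l,\,e_nr)\\
 &=e_n\sum_{l=1}^h\min(s_l,r)+\sum_{s_l<r}b_l+\sum_{s_l=r}\min(b_l,0).
\end{split}
\end{equation}
By \eqref{eq:lambda} and Theorem \ref{thm:compare}, $\lambda(Y^m)=\lambda^{i,j}$. Comparing constant terms proves Theorem \ref{thm:slopes} (ii).

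For the corollary, let $\Sigma_r(n)$ be the sum of $\min(s,r)$ over the slopes of $D^m_n$. For $1\le r\le m+1$, equation \eqref{eq:increment} shows that $\Sigma_r(n)-\lambda^{r-1,m-r+1}n$ has the form $xp^n+y$ for $n\gg0$. By Theorem \ref{thm:main}, so does
\[
 \Delta_r(n)\coloneqq T^{r-1,m-r+1}(X_n)-\Sigma_r(n).
\]
This also holds for $r\le0$, where $\Delta_r(n)=-r\dim D^m_n$. Finally,
\[
 \max(0,1-|s-i|)=2\min(s,i)-\min(s,i-1)-\min(s,i+1),
\]
so $h_W^{i,j}(X_n)=\Delta_{i+1}(n)-2\Delta_i(n)+\Delta_{i-1}(n)$.
\end{proof}

\section{Elliptic surfaces}\label{sec:surfaces}

Let $Y$ be a smooth, proper, connected surface. Its only possibly nonzero domino number is $T^{0,2}(Y)$ \cite{Ill,IR}, and the formula of Milne and Crew \cite{Mil75,Cre} reads
\begin{equation}\label{eq:crew}
 T^{0,2}(Y)=\chi(Y,\OO_Y)-1+\tfrac12b_1(Y)-\sum_{s<1}(1-s).
\end{equation}
Here $b_1(Y)$ is the first Betti number, and $s$ runs over the slopes of $H^2_{\crys}(Y/W)[1/p]$.

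\begin{lem}\label{lem:factors}
If $U^{0,2}(Y)$ is isogenous to a product of $g$ nonzero groups $\WW_a$, then $g$ is at most the dimension of the kernel of Frobenius on $H^2(Y,\OO_Y)$.
\end{lem}

\begin{proof}
By (b) and (c) of \S\ref{sec:dominoes}, $\M(U^{0,2}(Y))/p$ embeds in $\M(R^2f_*\Omega^1_{\log})$. So $g\le\dim R^2f_*\Omega^1_{\log}$. Let $Z^1$ and $B^1$ be the sheaves of closed and exact $1$-forms, and let $\mathsf C$ be the Cartier operator. We have exact sequences
\[
 0\to\Omega^1_{\log}\to Z^1\xrightarrow{1-\mathsf C}\Omega^1\to0,\qquad 0\to B^1\to Z^1\xrightarrow{\mathsf C}\Omega^1\to0 .
\]
After composition with the $p$-th power map on coordinates, $1-\mathsf C\colon H^j(Z^1)\to H^j(\Omega^1)$ becomes a homomorphism of vector groups whose differential has the same rank as $\mathsf C$. Its kernel and cokernel therefore have dimensions at most those of $\mathsf C$. Taking $j=1,2$ gives $\dim R^2f_*\Omega^1_{\log}\le\dim H^2(Y,B^1)$. As $Y$ is a surface, $H^2(Y,B^1)$ is the cokernel of Frobenius on $H^2(Y,\OO_Y)$, and this has the same dimension as the kernel.
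\end{proof}

\begin{lem}\label{lem:bounded}
Let $B$ be an ordinary elliptic curve with \'etale $\Z_p$-tower $\{B_n\}$. Let $\pi\colon X\to B$ be a non-isotrivial elliptic surface with a section and with $\chi(X,\OO_X)=1$, and put $X_n\coloneqq X\times_BB_n$. Then the kernel of Frobenius on $H^2(X_n,\OO_{X_n})$ has dimension at most $p-1$.
\end{lem}

\begin{proof}
The line bundle $\mathcal E\coloneqq R^1\pi_*\OO_X$ has degree $-1$, and $H^2(X_n,\OO_{X_n})=H^1(B_n,\mathcal E|_{B_n})$. The generic fiber is ordinary, so Frobenius gives an injection $\mathcal E\to F_*\mathcal E$. Its cokernel $\mathcal Q$ has rank $p-1$ and degree $0$. Since $F_*$ commutes with \'etale pullback, the kernel in question is a quotient of $H^0(B_n,\mathcal Q|_{B_n})$.

For a line bundle $\mathcal P$ of degree zero on $B$, we have $H^0(F_*\mathcal E\otimes\mathcal P)=H^0(\mathcal E\otimes\mathcal P^{p})=0$. By Atiyah's classification \cite{Ati}, a nonzero vector bundle of degree at least zero has a nonzero section after a twist by some such $\mathcal P$. So every nonzero subsheaf of $F_*\mathcal E$ has degree at most $-1$, and every subsheaf of $\mathcal Q$ has degree at most $0$. Thus $\mathcal Q$ is a semistable vector bundle of degree zero, hence an iterated extension of $p-1$ line bundles of degree zero. The same is true of $\mathcal Q|_{B_n}$, which gives the bound.
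\end{proof}

It remains to find such a surface with $T^{0,2}(X)>0$. We obtain it from a family of K3 surfaces closely related to that of \cite{AOP}.

\begin{lem}\label{lem:exists}
For odd $p$, there is a semistable $X\to B$ as in Lemma \ref{lem:bounded} with $T^{0,2}(X)=1$.
\end{lem}

\begin{proof}
Put $q\coloneqq(p-1)/2$. For $\beta\in k$, set
\[
 g(z)\coloneqq z(z-1)(1-\beta z),\qquad G(x,z)\coloneqq g(z)\,x(x-1)(x-z),
\]
and let $\Theta(\beta)$ be the coefficient of $(xz)^{p-1}$ in $G^q$. Let $H(z)$ be the coefficient of $x^q$ in $(x-1)^q(x-z)^q$. It has degree $q$, and $H(0)=(-1)^q$. Since $(x-1)^{p-1}=1+x+\dots+x^{p-1}$, we also have $H(1)=1$. Now $\Theta(\beta)$ is the coefficient of $z^q$ in $(z-1)^q(1-\beta z)^qH(z)$. Hence $\Theta$ is a polynomial of degree $q$ with leading coefficient $(-1)^q$, and $\Theta(1)=(-1)^qH(1)\ne0$. We fix a root $\beta$ of $\Theta$, so $\beta\ne1$.

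For $\alpha\in k$ with $g(\alpha)\ne0$, consider
\[
 B\colon v^2=(z-\alpha)g(z),\qquad E\colon(z-\alpha)y^2=x(x-1)(x-z).
\]
The curve $B$ is the double cover of the $z$-line branched at $0$, $1$, $\alpha$ and $1/\beta$, where $1/0=\infty$. The cross-ratio of these points varies with $\alpha$, so we can choose $\alpha$ such that $B$ is ordinary.

Over $k(z)$, the elliptic curve $E$ is a quadratic twist of the Legendre curve. It has fibers of type $I_2$ at $0,1,\infty$ and $I_0^*$ at $\alpha$. It thus defines a rational elliptic surface, and $E(k(z))$ has rank $8-7=1$ by the Shioda--Tate formula. Let $X\to B$ be the minimal regular model of $E$ over $k(B)$. Its singular fibers are $I_4,I_4,I_2,I_2$ if $\beta\ne0$, and $I_4,I_4,I_4$ if $\beta=0$. So $X$ is semistable with $\chi(X,\OO_X)=1$ and $h^2(\OO_X)=1$, and its first two Betti numbers are $2$ and $14$. By Shioda--Tate again, its Picard number is at least $2+8+1=11$.

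The function $w\coloneqq vy$ on $X$ satisfies $w^2=G(x,z)$. This equation defines the twist of the Legendre curve by $g$, whose singular fibers are $I_2^*,I_2^*,I_0^*,I_2$ or $I_2^*,I_2^*,I_2^*$. It is therefore an elliptic K3 surface, with regular $2$-form $\eta=dz\wedge dx/w$. Write $\eta=w^{-p}G^q\,dz\wedge dx$. As $G^q$ has degree less than $2p-1$ in each variable, we get $\mathsf C\eta=\Theta(\beta)^{1/p}\eta=0$. The rational map from $X$ to this K3 surface is dominant and separable, so $\eta$ pulls back to a basis of $H^0(X,\Omega^2_X)$. By Serre duality, Frobenius is zero on $H^2(X,\OO_X)$. Hence $H^2(X,\FF_p)=0$, and $0$ is not a slope of $H^2_{\crys}(X/W)[1/p]$.

At most $14-11=3$ slopes differ from $1$, and the slopes are symmetric under $s\mapsto2-s$. So at most one slope is less than $1$, and any such slope is positive. By \eqref{eq:crew}, the integer $T^{0,2}(X)=1-\sum_{s<1}(1-s)$ is positive, and hence equals $1$.
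\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take $X\to B$ as in Lemma \ref{lem:exists}. By Lemmas \ref{lem:factors} and \ref{lem:bounded}, the product \eqref{eq:shape} for $U^{0,2}(X_n)$ has at most $p-1$ factors. Hence every $\mu_a$ is zero and $\lambda\le p-1$. Since $T^{0,2}(X)=1$, Remark \ref{rem:onedegree} shows that $T^{0,2}(X_n)$ is strictly increasing. So $\lambda\ge1$.

Let $X'\to B$ be the minimal regular model of the Frobenius twist $E^{(p)}$. It is semistable, with $\chi(X'_n,\OO)=p^{n+1}$, whereas $\chi(X_n,\OO)=p^n$. Both $X_n$ and $X'_n$ have first Betti number $2$. Frobenius and Verschiebung give dominant rational maps between them in both directions. The part of $H^2_{\crys}[1/p]$ of slope less than $1$ is a birational invariant, and it injects under generically finite pullback. It therefore has the same slopes for $X_n$ and $X'_n$. Now \eqref{eq:crew} gives $T^{0,2}(X'_n)=T^{0,2}(X_n)+(p-1)p^n$.
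\end{proof}

\end{document}
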